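# The Bando–Mabuchi theorem from Riemann–Roch and the Bochner formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that two Kähler–Einstein metrics on a Fano manifold differ by the time-one map of a holomorphic vector field. The key step is that the potential of one metric relative to the other lies above a solution of $\Delta v+v=0$. We prove this using explicit smooth paths of metrics. A centre-of-mass normalization then forces the potential to vanish. The proof solves no Monge–Ampère equation and uses no weak geodesics or pluripotential theory.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$ with $-K_X>0$. A Kähler form $\omega$ is *Kähler–Einstein* if $\operatorname{Ric}\omega=\omega$.

**Theorem (Bando–Mabuchi).** *If $\omega_0,\omega_1$ are Kähler–Einstein metrics on $X$, there is a holomorphic vector field $Z$ such that the time-one map $G$ of $Z+\bar Z$ satisfies $G^*\omega_1=\omega_0$.*

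### Previous proofs

Bando and Mabuchi [BM] run Aubin's continuity method backwards. This needs a priori estimates for Monge–Ampère equations and a bifurcation analysis at the Einstein metric.

Later proofs join the two metrics by a weak geodesic, and their main difficulty is its lack of regularity. Berman [Bm2] proves that this particular geodesic is smooth. Li [L] uses Chen's $C^{1,\bar1}$ geodesics and $\varepsilon$-geodesics [C], and studies the spectra of possibly degenerating weighted Laplacians. Berman and Berndtsson [BB] prove that the K-energy is convex on Chen's geodesics and then perturb it.

The simplest proof known to me is Berndtsson's [B3], whose method also underlies the recent generalization [LSWZ]. It has four steps:

1. Construct a bounded geodesic, and control the Monge–Ampère energy along it by Bedford–Taylor theory.
2. Regularize the geodesic, and solve auxiliary $\bar\partial^*$-equations with uniform $L^2$ bounds.
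3. Pass to the limit in a curvature formula to obtain holomorphic vector fields $V_t$.
4. Show that $V_t$ is independent of $t$ and that its flow transports the curvature currents.

### What is new

The theorem is classical; the contribution here is a proof that needs none of these four steps. Put
$$
V=\int_X\omega_0^n=\int_X\omega_1^n=(2\pi)^nc_1(X)^n,\qquad \mu_j=\omega_j^n/V,
$$
and define a smooth function $u$ by $\mu_1=e^{-u}\mu_0$. The Einstein equations give $\omega_1=\omega_0+i\partial\bar\partial u$. Let $\Delta=\operatorname{tr}_{\omega_0}i\partial\bar\partial$ and
$$
\Lambda=\{v\in C^\infty(X,\mathbb R):\Delta v+v=0\}.
$$
This space is finite-dimensional and may be zero. For $w\in\Lambda$, the $(1,0)$-gradient $Z_w$ of $w$ with respect to $\omega_0$ is holomorphic (Lemma 1). Let $G_w$ be the time-one map of $Z_w+\bar Z_w$.

**Proposition A.** *There is $v\in\Lambda$ with $v\le u$.*

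**Proposition B.** *There is $w\in\Lambda$ such that $\int v\circ G_w\,d\mu_1=0$ for all $v\in\Lambda$.*

**Proof of the Theorem.** Take $w$ from Proposition B. Replace $\omega_1$ by the Kähler–Einstein metric $G_{-w}^*\omega_1$, whose normalized volume form is $(G_w)_*\mu_1$. Then every element of $\Lambda$ has $\mu_1$-integral zero, so Proposition A for the new pair gives $\int u\,d\mu_1\ge0$. Since $\int e^u d\mu_1=1$,
$$
\int(e^u-1-u)\,d\mu_1\le0 .
$$
The integrand is nonnegative and vanishes only where $u=0$. Hence $u\equiv0$, and the theorem holds with $Z=Z_{-w}$. ∎

Proposition A and this way of concluding are, to my knowledge, new. Instead of constructing a limiting path of metrics, we take a single limit of velocities at its initial point, where the limiting metric is the smooth metric $\omega_0$.

Beyond basic Kähler calculus, we quote four textbook results:

- the spectral theorem for self-adjoint Laplace-type operators on compact manifolds;
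- Rellich's theorem that $W^{1,1}(X)\subset L^1(X)$ is compact;
- Brouwer's fixed point theorem;
- the asymptotic Riemann–Roch formula for the ample bundle $-K_X$:
$$
N_k:=\dim H^0(X,-kK_X)=(1+o(1))\,\frac{c_1(X)^n}{n!}\,k^n . \tag{1}
$$

Everything else is proved below. The papers [B3, BB, LSWZ] also treat singular, twisted or extremal metrics, about which we make no claim.

### Sources of the ingredients

Lemma 1 is Futaki's weighted form [F] of the Lichnerowicz–Matsushima identity, which is also the starting point of [L]. Lemma 2 is a weak form of Tian's theorem [T], proved by the submean argument of [B1, Bm1]. The paths in §3 are Bergman geodesics, as in Phong–Sturm [PS] and [B2], combined with the barrier of [B3, §2.2]. The comparison of endpoint slopes follows [PS], and the convexity of $-\log\int e^{-\psi_t}$ is Berndtsson's [B2]. Proposition B is a version of Hersch's centre-of-mass lemma [H]; see [BG] for general Kähler versions. A related normalization by automorphisms appears in [BM].

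## 2. Two classical lemmas

A *weight* $\psi$ on $-K_X$ assigns a smooth real function to each holomorphic chart, in such a way that $e^{-\psi}$ times Lebesgue measure is a global volume form. We denote this form by $e^{-\psi}$ and put $\mu_\psi=e^{-\psi}/\int e^{-\psi}$. The difference of two weights is a function on $X$. So is $|s|^2e^{-k\psi}$, for a section $s$ of $-kK_X$.

A weight is *positive* if $\omega_\psi=i\partial\bar\partial\psi$ is Kähler. We then write $|\cdot|_\psi$ for the Hermitian norms defined by $g_{a\bar b}=\partial_a\partial_{\bar b}\psi$.

Define weights $\phi_0,\phi_1$ by $e^{-\phi_j}=\mu_j$. Then $\omega_{\phi_j}=\operatorname{Ric}\omega_j=\omega_j$ and $u=\phi_1-\phi_0$.

For a positive weight $\psi$, a $(1,0)$-vector field $Z$ and a complex function $f$, set
$$
\operatorname{div}Z=(\partial_a-\partial_a\psi)Z^a,\qquad Z_f=g^{a\bar b}(\partial_{\bar b}f)\,\partial_a,\qquad L_\psi f=-\operatorname{div}Z_f .
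$$
Here $\operatorname{div}$ is the divergence with respect to $\mu_\psi$, so
$$
\int (L_\psi f)\,\bar h\,d\mu_\psi=\int Z_f(\bar h)\,d\mu_\psi=\int\langle\bar\partial f,\bar\partial h\rangle_\psi\,d\mu_\psi . \tag{2}
$$
Thus $L_\psi$ is a self-adjoint Laplace-type operator whose kernel is the constants. Since $\mu_0$ is a constant multiple of $\omega_0^n$, we have $L_{\phi_0}=-\Delta$.

**Lemma 1.** *Every nonzero eigenvalue of $L_\psi$ is at least $1$, and $L_\psi f=f$ implies that $Z_f$ is holomorphic. In particular, for smooth real $f$,*
$$
\int|\bar\partial f|_\psi^2\,d\mu_\psi\ \ge\ \int f^2d\mu_\psi-\Big(\int f\,d\mu_\psi\Big)^2. \tag{3}
$$

*Proof.* Let $L_\psi f=\nu f$ and $Z=Z_f$. Apply $\partial_{\bar b}$ and use $(\partial_a\partial_{\bar b}\psi)Z^a=\partial_{\bar b}f$ to get
$$
(\nu-1)\,\partial_{\bar b}f=-(\partial_a-\partial_a\psi)\,\partial_{\bar b}Z^a .
$$
Multiply by $\overline{Z^b}$, and apply the divergence theorem to the global field $\overline{Z^b}(\partial_{\bar b}Z^a)\partial_a$:
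$$
(\nu-1)\int|\bar\partial f|^2_\psi\,d\mu_\psi=\int\partial_{\bar b}Z^a\,\overline{\partial_{\bar a}Z^b}\,d\mu_\psi=\int|\bar\partial Z|_\psi^2\,d\mu_\psi .
$$
The last equality holds because, at the centre of normal coordinates, $\partial_{\bar b}Z^a=\partial_{\bar a}\partial_{\bar b}f$ is symmetric in $a,b$. This proves the first two claims. Inequality (3) follows from (2) by expanding $f$ in eigenfunctions. ∎

For $j=0,1$, give $H^0(X,-kK_X)$ the norm $\|s\|_j^2=\int|s|^2e^{-k\phi_j}d\mu_j$. For any basis $(\sigma_\alpha)$ that is orthonormal in this norm, put
$$
\rho_j=\frac1{N_k}\sum_\alpha|\sigma_\alpha|^2e^{-k\phi_j}=\frac1{N_k}\sup_{\|s\|_j=1}|s|^2e^{-k\phi_j}.
$$
The two expressions agree pointwise by Cauchy–Schwarz.

**Lemma 2.** *As $k\to\infty$, we have $\sup\rho_j\le1+o(1)$ and $\int|\rho_j-1|\,d\mu_j\to0$.*

*Proof.* Given $x\in X$, choose coordinates centred at $x$ and a holomorphic frame of $-K_X$ in which
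$$
\phi_j=|z|^2+O(|z|^3),\qquad d\mu_j=\frac{2^nn!}{V}\,(1+O(|z|))\,dm,
$$
where $dm$ is Lebesgue measure. By compactness, the size of the chart and the error terms can be taken uniform in $x$.

On $B=\{|z|<k^{-2/5}\}$ we have $k\phi_j=k|z|^2+o(1)$, and $\int_Be^{-k|z|^2}dm=(1-o(1))(\pi/k)^n$. The submean inequality for $|s|^2$ on spheres, followed by (1), gives
$$
\|s\|_j^2\ge(1-o(1))\,\frac{2^nn!}{V}\Big(\frac\pi k\Big)^n|s(0)|^2=(1-o(1))\,\frac{|s(0)|^2}{N_k}.
$$
So $\rho_j\le1+o(1)$ uniformly. Since $\int\rho_j\,d\mu_j=1$, it follows that $\int|\rho_j-1|\,d\mu_j=2\int(\rho_j-1)_+\,d\mu_j\to0$. ∎

## 3. Proof of Proposition A

All limits are taken as $k\to\infty$, and dots denote derivatives in $t$.

### Step 1. An explicit path

Choose a basis $(s_\alpha)$ of $H^0(X,-kK_X)$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$. Define real numbers $\lambda_\alpha$ by
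$$
e^{-k\lambda_\alpha}=\|s_\alpha\|_1^2=\int|s_\alpha|^2e^{-k\phi_0}e^{-(k+1)u}\,d\mu_0 .
$$
Then $|\lambda_\alpha|\le A:=2\max|u|$, and $(e^{k\lambda_\alpha/2}s_\alpha)$ is orthonormal for $\|\cdot\|_1$. Define smooth weights $\psi_t$, depending on $k$, by
$$
e^{k\psi_t}=\frac1{N_k}\sum_\alpha e^{kt\lambda_\alpha}|s_\alpha|^2+\frac1k\,e^{k(\phi_0-At)}+\frac1k\,e^{k(\phi_1-A(1-t))}. \tag{4}
$$
At each point, $\dot\psi_t$ is a weighted average of the numbers $\lambda_\alpha,-A,A$. Hence $|\dot\psi_t|\le A$.

For smooth real functions $f_l$, the convexity of $\log\sum e^{x_l}$ gives
$$
i\partial\bar\partial\log\sum_l e^{f_l}\ge\sum_l p_l\,i\partial\bar\partial f_l,\qquad p_l=\frac{e^{f_l}}{\sum_m e^{f_m}}.
$$
Apply this to (4) on $X\times\mathbb C$, with $t=\tau+\bar\tau$. Away from the zeros of the $s_\alpha$, each summand has a smooth plurisubharmonic logarithm. So $i\partial\bar\partial_{x,\tau}\psi\ge p\,\omega_0$ there, where $p=k^{-1}e^{k(\phi_0-At-\psi_t)}>0$. By continuity this holds everywhere.

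Therefore each $\psi_t$ is positive, and the complex Hessian of $\psi$ in $(x,\tau)$ is semipositive. Taking the Schur complement of the $x$-block gives
$$
\ddot\psi_t\ge|\bar\partial\dot\psi_t|^2_{\psi_t}. \tag{5}
$$

### Step 2. An almost affine convex function

Let $F_k(t)=-\log\int e^{-\psi_t}$. Then $F_k'(t)=\int\dot\psi_t\,d\mu_{\psi_t}$. By (5) and (3),
$$
\begin{aligned}
F_k''(t)&=\int\big(\ddot\psi_t-\dot\psi_t^2\big)\,d\mu_{\psi_t}+F_k'(t)^2\\
&\ge\int\big(|\bar\partial\dot\psi_t|_{\psi_t}^2-\dot\psi_t^2\big)\,d\mu_{\psi_t}+F_k'(t)^2\ \ge\ 0.
\end{aligned} \tag{6}
$$

At an endpoint $t=j\in\{0,1\}$, formula (4) and $|u|\le A$ give
$$
\rho_j+\frac1k\le e^{k(\psi_j-\phi_j)}\le\rho_j+\frac2k .
$$
By Lemma 2, $0\le\rho_j\le2$ for large $k$. Hence $\psi_j\to\phi_j$ uniformly, and so $F_k(j)\to0$.

Differentiating (4) at $t=j$ and dividing by $ke^{k\phi_j}$, we get
$$
\rho_j\,\dot\psi_j=\frac1{N_k}\sum_\alpha\lambda_\alpha\,e^{kj\lambda_\alpha}|s_\alpha|^2e^{-k\phi_j}+O(1/k)
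$$
uniformly on $X$. Integrate against $\mu_j$. On the right, each function $e^{kj\lambda_\alpha}|s_\alpha|^2e^{-k\phi_j}$ has integral $1$. On the left, $|\dot\psi_j|\le A$, and both $\rho_j$ and $d\mu_{\psi_j}/d\mu_j$ tend to $1$ in $L^1(\mu_j)$. Therefore
$$
F_k'(j)=\frac1{N_k}\sum_\alpha\lambda_\alpha+o(1)\qquad(j=0,1).
$$
The main term is the same at both ends, so
$$
\delta_k:=\int_0^1F_k''\,dt=F_k'(1)-F_k'(0)\longrightarrow0 .
$$

For large $k$, let $t_k$ minimize the nonnegative function $F_k''$ on $[0,\sqrt{\delta_k}+1/k]\subset[0,1]$. Then $F_k''(t_k)\le\sqrt{\delta_k}$. Also, $F_k'(t_k)$ and $F_k(1)-F_k(0)$ both lie in the interval $[F_k'(0),F_k'(1)]$, which has length $\delta_k$. Thus
$$
t_k\to0,\qquad F_k'(t_k)\to0,\qquad F_k''(t_k)\to0. \tag{7}
$$

### Step 3. The velocities at time $t_k$ subconverge

Put $\chi_k=\psi_{t_k}$ and $v_k=\dot\psi_{t_k}$. Then $|v_k|\le A$. Since $|\chi_k-\psi_0|\le At_k$, we have $\chi_k\to\phi_0$ uniformly. By (5), $\psi_t$ is convex in $t$, so
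$$
v_k\le\frac{\psi_1-\chi_k}{1-t_k}=u+o(1)\quad\text{uniformly on }X. \tag{8}
$$
From (6) and (7) we obtain
$$
\int v_k\,d\mu_0\to0,\qquad \int|\bar\partial v_k|^2_{\chi_k}\,d\mu_0\le\int v_k^2\,d\mu_0+o(1). \tag{9}
$$
Indeed, they give these statements with $\mu_{\chi_k}$ in place of $\mu_0$. We may change the measure because $d\mu_{\chi_k}/d\mu_0\to1$ uniformly and $|v_k|\le A$.

Pointwise, $|\bar\partial v_k|^2_{\phi_0}\le|\bar\partial v_k|^2_{\chi_k}\operatorname{tr}_{\omega_0}\omega_{\chi_k}$. The trace equals $n+\Delta(\chi_k-\phi_0)$, so its $\mu_0$-integral is $n$. By Cauchy–Schwarz and (9),
$$
\Big(\int|\bar\partial v_k|_{\phi_0}\,d\mu_0\Big)^2\le n\int|\bar\partial v_k|^2_{\chi_k}\,d\mu_0\le nA^2+o(1).
$$
As the $v_k$ are real and uniformly bounded, they are bounded in $W^{1,1}(X)$. By Rellich's theorem, we may pass to a subsequence converging in $L^1$ to a function $v$. The convergence also holds in $L^2$, since $|v_k|\le A$. By (8) and (9), $v\le u$ almost everywhere and $\int v\,d\mu_0=0$.

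### Step 4. The limit lies in $\Lambda$

Write $L=L_{\phi_0}=-\Delta$. Fix a smooth real function $f$, and let $Z_f$ be its $(1,0)$-gradient with respect to $\omega_0$. Cauchy–Schwarz in the metric $\omega_{\chi_k}$ gives
$$
|\bar\partial v_k|_{\chi_k}^2\ge2\operatorname{Re}Z_f(v_k)-|Z_f|^2_{\chi_k}.
$$
Integrate against $\mu_0$. By (2), $\int Z_f(v_k)\,d\mu_0=\int v_k\,Lf\,d\mu_0$.

The integral $\int|Z_f|^2_{\chi_k}d\mu_0$ is the pairing of $\omega_{\chi_k}$ with a fixed smooth form. Since $\chi_k\to\phi_0$ uniformly, $\omega_{\chi_k}\to\omega_0$ in the sense of distributions. So this integral tends to $\int|Z_f|^2_{\phi_0}d\mu_0=\int f\,Lf\,d\mu_0$. Using (9), we conclude that
$$
\int v^2\,d\mu_0\ \ge\ 2\int v\,Lf\,d\mu_0-\int f\,Lf\,d\mu_0 . \tag{10}
$$

The operator $L$ is real, and $v$ has mean zero. We can therefore expand $v=\sum_{i\ge1}a_ie_i$ in $L^2(\mu_0)$, where the $e_i$ are real orthonormal eigenfunctions with nonzero eigenvalues $\nu_i$. Take $f=\sum_{i\le m}a_ie_i$ in (10) and let $m\to\infty$:
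$$
\sum_i a_i^2\ge\sum_i\nu_i\,a_i^2 .
$$
By Lemma 1, every $\nu_i\ge1$. Hence $a_i=0$ unless $\nu_i=1$, which means $v\in\Lambda$. By continuity, $v\le u$ everywhere. ∎

## 4. Proof of Proposition B

We may assume $\Lambda\ne0$. Give $\Lambda$ the inner product of $L^2(\mu_0)$, and define a continuous map $M:\Lambda\to\Lambda$ by
$$
\langle M(w),v\rangle=\int v\circ G_w\,d\mu_1\qquad(v\in\Lambda).
$$
We must find a zero of $M$.

Fix $w$ in the unit sphere $S$ of $\Lambda$. The flow of $Y=Z_w+\bar Z_w$ is $r\mapsto G_{rw}$. Since $Yw=2|\bar\partial w|_{\phi_0}^2\ge0$, the functions $w\circ G_{rw}$ increase, as $r\to\infty$, to a bounded function $w_\infty\ge w$.

Since $\operatorname{div}Z_w=-w$, the Lie derivative of $\mu_0$ along $Y$ is $-2w\mu_0$. So for every $r>0$,
$$
1=\int G_{rw}^*\mu_0=\int\exp\Big(-2\int_0^r w\circ G_{sw}\,ds\Big)d\mu_0\ \ge\ \int e^{-2rw_\infty}\,d\mu_0 .
$$
Letting $r\to\infty$ shows that $w_\infty\ge0$ almost everywhere. Moreover, $w_\infty>0$ on the open set $\{w>0\}$, which is nonempty because $w\ne0$ and $\int w\,d\mu_0=0$. Hence
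$$
\langle M(rw),w\rangle=\int w\circ G_{rw}\,d\mu_1\ \nearrow\ \int w_\infty\,d\mu_1>0 .
$$

The open sets $\{w\in S:\langle M(rw),w\rangle>0\}$ thus increase with $r$ and cover $S$. By compactness, there is $R>0$ such that $\langle M(w),w\rangle>0$ whenever $\|w\|=R$.

If $M$ had no zero, Brouwer's theorem would give a fixed point of the map $w\mapsto-R\,M(w)/\|M(w)\|$ on the closed ball of radius $R$. This point would satisfy $\|w\|=R$ and $\langle M(w),w\rangle<0$, a contradiction. ∎

This completes the proof of the Theorem.
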